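\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\rk}{\mathrm k}
\newcommand{\rf}{\mathrm f}
\newcommand{\ri}{\mathrm i}
\newcommand{\rc}{\mathrm c}
\newcommand{\od}{\,\mathrm d}
\newcommand{\RE}{\mathrm E}
\newcommand{\RH}{\mathrm H}
\newcommand{\RL}{\mathrm L}
\newcommand{\RZ}{\mathrm Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CW}{\mathcal W}
\newcommand{\CX}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\newcommand{\tK}{\widetilde K}
\newcommand{\GL}{\mathrm{GL}}
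\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Period relations via multiplicity one]{Period relations for $\GL(n)\times\GL(n)$ via multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F67; Secondary 11F70, 11F75}
\keywords{Rankin-Selberg convolution, critical value, period relation, Eisenstein cohomology, Franke filtration}

\begin{abstract}
We give a short proof of the theorem of Jin, Li, Liu and Sun on critical values of Rankin-Selberg L-functions for $\GL(n)\times\GL(n)$. The rationality of the Eisenstein classes is deduced from a multiplicity one property and two Tate integrals, for all the characters in the theorem at once.
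\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Deligne conjectured in \cite{D} that a critical value of a motivic L-function, divided by a suitable period, is an algebraic number with a prescribed behaviour under Galois conjugation. Blasius \cite{B} derived from this the relations to be expected between the critical values of an automorphic L-function and those of its twists. For Rankin-Selberg L-functions, such period relations are accessible through modular symbols.

For $\GL_n\times\GL_{n-1}$, the method was set up for general $n$ in \cite{KMS}, and the period relations were proved in \cite{LLS}. For $\GL_2\times\GL_2$ there are the results of Shimura \cite{Sh} and Hida \cite{Hi}. Greni\'e \cite{Gr} considered $\GL_n\times\GL_n$, leaving some constants undetermined. Jin, Li, Liu and Sun \cite[Theorem 1.2]{JLLS} then obtained a Galois equivariant formula with explicit constants. The purpose of this paper is to prove their theorem by a simpler argument.

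\subsection{Representations and coefficient systems}

Let $\rk$ be a number field of degree $2d$ containing a CM field, with maximal CM subfield $\rk_1$ and maximal totally real subfield $\rk_0$. Write $\delta_\rk$ for its discriminant, $\CE_\rk$ for the set of its complex embeddings, $\A=\rk_\infty\times\A_\rf$ for its ad\`ele ring, and $\widehat\CO=\prod_{v\nmid\infty}\CO_v$ for the integral finite ad\`eles. Put $G:=\GL_n$ over $\rk$. Let $N$ be its upper triangular unipotent subgroup and $P$ its standard parabolic subgroup of type $(n-1,1)$. Set $K:=\prod_{v\mid\infty}\mathrm U(n)$ and $\tK:=K\cdot\rk_\infty^\times$. Let $\g$ be the complexified Lie algebra of $G(\rk_\infty)$, and $\p$ its quotient by that of $\tK$. Then
\[
\dim\p=2b_n+c_n,\qquad\text{where}\quad b_n:=d\cdot\frac{n(n-1)}2,\quad c_n:=d(n-1).
\]

For each dominant weight in $\Z^n$ we fix an irreducible representation of $\GL_n$ over $\Q$ with that highest weight, together with a highest weight vector. A family $\mu=\{\mu^\iota\}_{\iota\in\CE_\rk}$ of dominant weights then gives a complex representation $F_\mu=\otimes_\iota F_{\mu^\iota}$ of $G(\rk\otimes_\Q\C)$. An automorphic representation $\Sigma$ of $G(\A)$ is cohomological with coefficient system $F_\mu$ if $\RH^*(\g,\tK;\Sigma_\infty\otimes F_\mu^\vee)\neq\{0\}$.

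A Hecke character $\chi$ is algebraic if $\chi_\infty(t)=\prod_\iota\iota(t)^{\chi_\iota}$ for some integers $\chi_\iota$. These integers depend only on $\iota|_{\rk_1}$. We put $F_\chi:=\otimes_\iota\det^{\chi_\iota}$. For $\sigma\in\Aut(\C)$, the twist ${}^\sigma\chi$ has finite part $\sigma\circ\chi_\rf$ and exponents $\chi_{\sigma^{-1}\circ\iota}$. Likewise ${}^\sigma\mu:=\{\mu^{\sigma^{-1}\circ\iota}\}_\iota$.

We consider algebraic Hecke characters $\eta$ such that every archimedean place $v$ is induced by an embedding $\tau_v$ with
\begin{equation}\label{CM}
\eta_{\tau_v}\geq n\qquad\text{and}\qquad\eta_{\bar\tau_v}\leq0.
\end{equation}
This condition is stable under $\Aut(\C)$, because $\Aut(\C)$ commutes with complex conjugation on the embeddings of $\rk_1$. Let $F_\eta$ be the irreducible representation of $G(\rk\otimes_\Q\C)$ with highest weights
\[
(-1,\dots,-1,n-1-\eta_{\tau_v})\ \text{ at }\tau_v,\qquad(-\eta_{\bar\tau_v},0,\dots,0)\ \text{ at }\bar\tau_v.
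\]
The letter $\eta$ is reserved for this use, so that $F_\eta$ will not be confused with $F_\chi$.

Let $\Sigma$ and $\Sigma'$ be cohomological with coefficient systems $F_\mu$ and $F_\nu$. Put $\Pi:=\Sigma\,\widehat\otimes\,\Sigma'$, and let $\omega_\Pi$ be the product of the two central characters. We denote by $\mathrm B(\mu,\nu)$ the set of algebraic Hecke characters $\chi$ such that $\eta:=\omega_\Pi\chi^n$ satisfies \eqref{CM} and the balanced condition
\begin{equation}\label{balanced}
(F_\mu\otimes F_\nu\otimes F_\eta\otimes F_\chi)^{G(\rk\otimes_\Q\C)}\neq\{0\}
\end{equation}
holds.

\subsection{The main theorem}

Fix a CM type of $\rk_1$, and let $\{\iota_v\}_{v\mid\infty}$ be its inverse image in $\CE_\rk$. Order the archimedean places of $\rk$ so that those above any given place of $\rk_0$ are consecutive. Fix bases $\{\alpha_i\}$ of $\rk_0/\Q$ and $\{\beta_j\}$ of $\rk/\rk_1$, and put
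\begin{equation}\label{epsdelta}
\varepsilon(\eta):=(-1)^{\#\{v\,:\,\tau_v=\iota_v\}},\qquad
\delta_\infty(\eta):=\det\bigl[\tau_v(\alpha_i\beta_j)\bigr]_{v,(i,j)},
\end{equation}
with the columns in lexicographic order. Factoring the matrix into blocks gives
\[
\delta_\infty(\eta)=\bigl(\det[u(\alpha_i)]_{u,i}\bigr)^{[\rk:\rk_1]}\cdot\prod_u\det[\tau_v(\beta_j)]_{v\mid u,\,j}\neq0,
\]
where $u$ runs over the embeddings of $\rk_0$. This is the expression used in \cite{JLLS}. With $\ri:=\sqrt{-1}$, set
\[
\Omega_\infty(\Pi,\chi):=\delta_\infty(\eta)^{n-1}\cdot\varepsilon(\eta)^{\frac{n(n-1)}2}\cdot\ri^{m},\qquad
m:=\sum_{i+j\leq n}\Bigl(\sum_{\iota\in\CE_\rk}(\mu_i^\iota+\nu_j^\iota+\chi_\iota)-d\Bigr).
\]
Global L-functions always include their archimedean factors.

\begin{thm}[Jin, Li, Liu and Sun]\label{main}
Let $\Pi=\Sigma\,\widehat\otimes\,\Sigma'$ be as above, with $\Sigma'$ cuspidal and with $\Sigma$ tamely isobaric (Definition \ref{tame}) and generic at infinity. For $\chi\in\mathrm B(\mu,\nu)$ put
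\[
\CL(\Pi,\chi):=\frac{\RL(0,\Pi\times\chi)}{\rc(\omega_\Pi\chi^n)\cdot\CG(\chi)^{\frac{n(n-1)}2}\cdot\Omega_\infty(\Pi,\chi)\cdot\Omega(\Pi)},
\]
where
\begin{itemize}
\item $\rc(\eta):=\rc^+(\eta)\cdot\RL(0,\eta_\infty)$, with $\rc^+(\eta)$ the Deligne period (Section \ref{sec:deligne});
\item $\CG(\chi)$ is the Gauss sum (Section \ref{sec:finite});
\item $\Omega(\Pi)$ is the Whittaker period (Section \ref{sec:periods}).
\end{itemize}
Then
\[
\sigma\bigl(\CL(\Pi,\chi)\bigr)=\CL({}^\sigma\Pi,{}^\sigma\chi)\qquad\text{for all }\sigma\in\Aut(\C).
\]
In particular $\CL(\Pi,\chi)$ lies in the compositum $\Q(\Pi,\chi)$ of the rationality fields of $\Pi$ and $\chi$.
\end{thm}

For $n=1$ one has $\Omega(\Pi)=1$, and the statement is Kufner's theorem \cite{Ku}. From now on $n\geq2$.

Like the original proof, ours quotes Kufner's theorem, the archimedean period relation of \cite{JLS25}, and the construction of ${}^\sigma\Pi$ and of Whittaker periods in \cite{JLS26}. The last two papers are already needed to define $\Omega(\Pi)$. We state these inputs where they are used. No result of \cite{JLLS} is assumed.

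\subsection{The Eisenstein cohomology}

Put $\CX:=G(\rk)\bs G(\A)/\tK$. Let $\RH^q(\CX,F_\mu^\vee)$ be the direct limit of the sheaf cohomology of $\CX/K_\rf$ over the open compact subgroups $K_\rf$ of $G(\A_\rf)$, and define the compactly supported cohomology $\RH^q_\rc$ similarly. Moving the factor at $\iota$ to the position $\sigma\circ\iota$ and applying $\sigma$ to the scalars gives a $G(\rk)$-equivariant map $F_\mu^\vee\to F_{{}^\sigma\mu}^\vee$. It induces $\sigma$-linear maps on cohomology, which commute with $G(\A_\rf)$ and with cup products.

A family of numbers or vectors $x(\eta)$ is called \emph{equivariant} if $\sigma(x(\eta))=x({}^\sigma\eta)$ for all $\sigma\in\Aut(\C)$. For a family of linear maps the condition is $\sigma\circ x(\eta)=x({}^\sigma\eta)\circ\sigma$. The same word is used for families indexed by $\Pi$ or by $(\Pi,\chi)$.

Let $\CS$ be the space of Schwartz functions on the row vectors $\A_\rf^n$. The group $G(\A_\rf)$ acts on it by right translation, and $\Aut(\C)$ acts on the values. In Section \ref{sec:2} we define a $G(\A_\rf)$-homomorphism
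\[
\Eis_\eta:\CS\to\RH^{c_n}(\CX,F_\eta^\vee).
\]

\begin{thm}\label{thm:Eis}
The maps $\rc(\eta)^{-1}\delta_\infty(\eta)^{1-n}\cdot\Eis_\eta$, indexed by all algebraic Hecke characters $\eta$ that satisfy \eqref{CM}, are equivariant.
\end{thm}

The main point is that $\Eis_\eta$ is, up to a scalar, the only $G(\A_\rf)$-homomorphism with its source, target and central character (Proposition \ref{multone}). This follows by counting degrees in Franke's filtration. Hence it is enough to test equivariance on one nonzero period. The periods over two opposite unipotent subgroups are Tate integrals for $\RL(0,\eta)$ and $\RL(1-n,\eta)$, and these two values cannot both vanish.

In \cite{JLLS} the whole restriction to the Borel stratum of the boundary is shown to be rational. That requires the rationality of $n$ intertwining operators at the finite and the infinite places, together with Harder's results on boundary cohomology and on ratios of Hecke L-values. It is done when $\eta_\iota+\eta_{\bar\iota}\geq n$. The remaining characters are reached through the Rankin-Selberg functional equation, which brings in epsilon factors and the duality theorem for Whittaker periods. None of these steps occurs here. We also replace the explicit evaluation of archimedean modular symbols in \cite{JT} by a symmetry argument (Lemma \ref{conj}). In exchange we use the general structure theory of automorphic forms recalled in Section \ref{sec:franke}. Its main ingredient, the filtration, underlies Franke's comparison theorem, which is used in \cite{JLLS} as well.

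Comparing an Eisenstein class with its conjugates by means of a uniqueness statement and a constant term is Harder's idea \cite{Har87,Har90}. Franke's filtration was applied to cohomology in low degrees in \cite{Gro,LS}. Our Eisenstein series are those of \cite{JS}. Eisenstein classes have also been constructed from CM abelian varieties in \cite{BCG,KS,Du}. Building on \cite{KS}, D.~Liu \cite{Liu} unfolds the Rankin-Selberg integral on both sides of $\eta_\iota+\eta_{\bar\iota}=n$ with suitable Schwartz functions. His aim is $p$-adic interpolation, and he uses Theorem \ref{main} as an input.

\section{The Eisenstein series and constant terms}\label{sec:2}

In Sections \ref{sec:2}--\ref{sec:4}, $\eta$ is any algebraic Hecke character satisfying \eqref{CM}. For each place $v$, let $I_{\eta,v}$ be the space of smooth functions $f$ on $\rk_v^n\setminus\{0\}$ such that $f(tz)=\eta_v(t)^{-1}f(z)$ for $t\in\rk_v^\times$. Put $e_n:=(0,\dots,0,1)$. Pulling back along $g\mapsto e_ng$ gives
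\begin{equation}\label{Ieta}
I_{\eta,v}=\Ind_{P(\rk_v)}^{G(\rk_v)}\bigl(\abs{\det}_v^{-\frac12}\otimes\eta_v^{-1}\abs{\cdot}_v^{\frac{n-1}2}\bigr),
\end{equation}
where $\Ind$ denotes normalized induction.

\subsection{The archimedean cocycle}\label{sec:cocycle}

Fix $v\mid\infty$ and identify $\rk_v$ with $\C$ through $\tau_v$. Then $\eta_v(t)=t^a\bar t^{-a'}$ with $a\geq n$ and $a'\geq0$, and
\[
\RL(s,\eta_v)=\Gamma_\C(s+a),\qquad\Gamma_\C(s):=2(2\pi)^{-s}\Gamma(s).
\]
Write $\|z\|^2:=\sum_i z_i\bar z_i$ and $\partial_i:=\partial/\partial z_i$. We realize the factors of $F_\eta$ at $\tau_v$ and $\bar\tau_v$ as
\[
{\det}^{-1}\otimes\mathrm{span}\{\partial^\alpha:\abs\alpha=a-n\}\qquad\text{and}\qquad\mathrm{span}\{\bar z^\beta:\abs\beta=a'\},
\]
with the $\Q$-forms spanned by the monomials. Thus their tensor product $F_{\eta,v}$ consists of differential operators. For the character $\eta_v^\circ(t):=t^n$ we have $F_{\eta^\circ,v}^\vee=\det$, and there is a $G(\rk_v)$-homomorphism
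\[
\jmath_{\eta,v}:I_{\eta^\circ,v}\otimes\det\to\Hom(F_{\eta,v},I_{\eta,v})=I_{\eta,v}\otimes F_{\eta,v}^\vee,\qquad f\mapsto(D\mapsto Df).
\]
This realization of the translation map is taken from \cite{JLS25}. The element
\[
\ell_v:=(-1)^{a-n}\frac{(n-1)!}{(a-1)!}\,\partial_n^{a-n}\otimes\bar z_n^{a'}\in F_{\eta,v}
\]
is a highest weight vector at $\tau_v$ and a lowest weight vector at $\bar\tau_v$. Direct differentiation gives
\begin{equation}\label{ell}
(\ell_vf)(e_n)=f(e_n)\quad(f\in I_{\eta^\circ,v}),\qquad
\ell_v\Bigl(\frac{\bar z_n^n}{\|z\|^{2n}}\Bigr)=\frac{\bar z_n^{a+a'}}{\|z\|^{2a}}.
\end{equation}

Let $e_{i,j}^\iota$ be the matrix units of $\g=\bigoplus_\iota\mathfrak{gl}_n(\C)$, and put
\[
\mathbf e_v^+:=e_{1,n}^{\tau_v}\wedge\dots\wedge e_{n-1,n}^{\tau_v},\qquad
\mathbf e_v^-:=e_{n,1}^{\bar\tau_v}\wedge\dots\wedge e_{n,n-1}^{\bar\tau_v}.
\]
The complexified Lie algebra of $\mathrm U(n)$ consists of the pairs $(Y,-{}^tY)$. Hence $\mathbf e_v^+$ and $\mathbf e_v^-$ have the same image in $\wedge^{n-1}\p_v$. This image is a highest weight vector for $\mathrm U(n)$, and it spans the weight space of weight $(1,\dots,1,1-n)$. The function $\bar z_n^n\|z\|^{-2n}$ is a highest weight vector of the same weight in $I_{\eta^\circ,v}\otimes\det$. So there is a unique
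\[
\kappa_{\eta^\circ,v}\in\Hom_{\mathrm U(n)}(\wedge^{n-1}\p_v,\,I_{\eta^\circ,v}\otimes\det)
\]
that sends $\mathbf e_v^\pm$ to this function and kills the other isotypic components. By \eqref{Ieta}, $I_{\eta^\circ,v}\otimes\det$ is unitary, with trivial central and infinitesimal characters. Therefore $\kappa_{\eta^\circ,v}$ is a cocycle \cite[Proposition II.3.1]{BW}.

Taking products over $v\mid\infty$ in the fixed order, we obtain $\ell:=\otimes_v\ell_v$, $\mathbf e^\pm:=\wedge_v\mathbf e_v^\pm$ and a cocycle
\[
\kappa_\eta:=\otimes_v(\jmath_{\eta,v}\circ\kappa_{\eta^\circ,v})\in\Hom_{\tK}(\wedge^{c_n}\p,\,I_{\eta,\infty}\otimes F_\eta^\vee).
\]
By \eqref{ell}, with $a$ and $a'$ depending on $v$,
\begin{equation}\label{kappavalue}
\langle\ell,\kappa_\eta(\mathbf e^\pm)\rangle=\otimes_v\ \bar z_n^{a+a'}\|z\|^{-2a}.
\end{equation}

\subsection{The Eisenstein map}

Normalize the Haar measure on $\A^\times$ so that $\widehat\CO^\times$ has volume $1$ and so that, at each archimedean place, its image under $t\mapsto r=t\bar t$ is $2\od r/r$. For a Schwartz function $\Psi$ on $\A^n$ put
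\begin{equation}\label{theta}
\RE(g,s;\Psi):=\int_{\rk^\times\bs\A^\times}\sum_{x\in\rk^n\setminus\{0\}}\Psi(txg)\,\eta(t)\abs t_\A^{ns}\od^\times t.
\end{equation}
This converges absolutely for $\mathrm{Re}(s)$ large. Since $\eta$ is nontrivial on the id\`eles of norm one, Poisson summation continues it to an entire family of automorphic forms \cite[I, Section 4]{JS}.

For a $K$-finite $\varphi\in I_{\eta,\infty}$ and $\Phi\in\CS$, put
\[
\varphi_s(z):=\varphi(z)\prod_{v\mid\infty}\|z_v\|^{-2ns},\qquad
f_{\Phi,s}(z):=\int_{\A_\rf^\times}\Phi(tz)\eta_\rf(t)\abs t_\A^{ns}\od^\times t,
\]
and
\[
\RE(g,s;\varphi,\Phi):=\RL(ns,\eta_\infty)\sum_{\gamma\in P(\rk)\bs G(\rk)}(\varphi_s\otimes f_{\Phi,s})(e_n\gamma g).
\]

\begin{lem}\label{hol}
The series $\RE(g,s;\varphi,\Phi)$ continues holomorphically to $s=0$. Its value there is a $(\g,K)\times G(\A_\rf)$-homomorphism in $\varphi\otimes\Phi$, with values in the automorphic forms of central character $\eta^{-1}$.
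\end{lem}

\begin{proof}
By linearity we may take $\varphi=\otimes_vQ_v(z)\|z\|^{-2(a+p)}$, where $p=p_v\geq0$ and $Q_v$ is a polynomial of bidegree $(p,p+a+a')$ in $(z,\bar z)$. Put $\Psi_v(z):=Q_v(z)e^{-2\pi\|z\|^2}$. Then
\[
\int_{\C^\times}\Psi_v(tz)\eta_v(t)\abs t_v^{ns}\od^\times t=\Gamma_\C(ns+a+p)\cdot Q_v(z)\|z\|^{-2(ns+a+p)}.
\]
Grouping the vectors in \eqref{theta} into lines, we get
\begin{equation}\label{compare}
\RE(g,s;\varphi,\Phi)=\prod_{v\mid\infty}\frac{\Gamma_\C(ns+a)}{\Gamma_\C(ns+a+p)}\cdot\RE\bigl(g,s;(\otimes_v\Psi_v)\otimes\Phi\bigr),
\end{equation}
which is holomorphic at $0$. The assertions about $K\times G(\A_\rf)$ and the centre are clear. For $Y\in\g$ we have $Y\varphi_s=(Y\varphi)_s+s\varphi'_s$ with $\varphi'\in I_{\eta,\infty}$ $K$-finite. By holomorphy, the second term contributes nothing at $s=0$.
\end{proof}

The de Rham complex computing $\RH^*(\CX,F_\eta^\vee)$ is
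\begin{equation}\label{derham}
\Hom_{\tK}\bigl(\wedge^*\p,\ C^\infty(G(\rk)\bs G(\A))\otimes F_\eta^\vee\bigr).
\end{equation}
We define $\Eis_\eta(\Phi)$ to be the image of $\kappa_\eta$ under $\varphi\mapsto\RE(\cdot,0;\varphi,\Phi)$. The same symbol denotes this cocycle and its class.

\subsection{The constant terms}

Let $U^+$ be the unipotent radical of $P$, and $U^-$ its transpose. For a cocycle $\omega$ of degree $c_n$ in \eqref{derham}, put
\[
\lambda_\eta^\pm(\omega):=\int_{U^\pm(\rk)\bs U^\pm(\A)}\langle\ell,\omega(\mathbf e^\pm)\rangle(u)\od u,
\]
where the measure on $\A$ gives $\rk\bs\A$ volume $1$. For $v\nmid\infty$, let $h_v$ be $\mathbf 1_{\CO_v}$ if $\eta_v$ is unramified, and $\eta_v^{-1}\mathbf 1_{\CO_v^\times}$ otherwise. The test functions
\[
\Phi_\eta:=\mathbf 1_{\widehat\CO^{n-1}}\otimes(\otimes_{v\nmid\infty}h_v)\in\CS
\]
form an equivariant family.

\begin{prp}\label{constant}
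We have
\[
\lambda_\eta^+(\Eis_\eta(\Phi_\eta))=\RL(0,\eta),\qquad
\lambda_\eta^-(\Eis_\eta(\Phi_\eta))=\abs{\delta_\rk}^{\frac{1-n}2}\cdot\RL(1-n,\eta).
\]
At least one of these numbers is nonzero.
\end{prp}

\begin{proof}
Write row vectors as $x=(x',x_n)$. By \eqref{kappavalue} and \eqref{compare}, both integrands are $\RE(u,0;\Psi)$, where $\Psi(x)=\Psi'(x')h(x_n)$ and
\[
\Psi':=\bigl(\otimes_{v\mid\infty}e^{-2\pi\|z'\|^2}\bigr)\otimes\mathbf 1_{\widehat\CO^{n-1}},\qquad
h:=\bigl(\otimes_{v\mid\infty}\bar z_n^{a+a'}e^{-2\pi z_n\bar z_n}\bigr)\otimes(\otimes_{v\nmid\infty}h_v).
\]
Since $a+a'>0$, we have $h(0)=0$ and $\int_\A h=0$. Moreover
\[
\Psi'(0)=1,\qquad\int_{\A^{n-1}}\Psi'=\abs{\delta_\rk}^{\frac{1-n}2},\qquad\int_{\A^\times}h(t)\eta(t)\abs t_\A^s\od^\times t=\RL(s,\eta).
\]
We integrate \eqref{theta} for $\mathrm{Re}(s)$ large and then continue to $s=0$.

The group $U^+$ acts by $(x',x_n)\mapsto(x',x_n+x'u)$. For fixed $x'\neq0$, the sum over $x_n$ and the integral over $u$ combine into a multiple of $\int_\A h=0$. The terms with $x'=0$ give $\RL(ns,\eta)$.

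The group $U^-$ acts by $(x',x_n)\mapsto(x'+x_nu,x_n)$. The terms with $x_n=0$ vanish because $h(0)=0$. For fixed $x_n\neq0$, the sum over $x'$ and the integral over $u$ combine into $\abs t_\A^{1-n}h(tx_n)\int\Psi'$. These terms give $\abs{\delta_\rk}^{\frac{1-n}2}\RL(ns+1-n,\eta)$.

Finally, the zeros of a completed Hecke L-function lie in an open vertical strip of width $1$. Such a strip cannot contain both $0$ and $1-n$.
\end{proof}

\section{Cohomology for induced representations and multiplicity one}

Let $\CA$ be the space of $K$-finite automorphic forms on $G(\A)$ with central character $\eta^{-1}$. For a subquotient $M$ of $\CA$ we abbreviate $\RH^q(M):=\RH^q(\g,\tK;M\otimes F_\eta^\vee)$.

\subsection{Franke's filtration}\label{sec:franke}

A cuspidal support $\fc$ is a multiset of cuspidal automorphic representations, not necessarily unitary, of groups $\GL_{n_i}(\A)$ with $\sum n_i=n$. We use the following general facts.

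\begin{enumerate}
\item[(A)] The space $\RH^q(\CA)$ is the $\eta_\rf^{-1}$-eigenspace of the centre of $G(\A_\rf)$ in $\RH^q(\CX,F_\eta^\vee)$ \cite[Theorem 18]{F}.

\item[(B)] There is a decomposition $\CA=\bigoplus_\fc\CA_\fc$ by cuspidal supports \cite[Theorem 1.4]{FS}. The spherical Hecke eigenvalues on $\CA_\fc$ are given by the Satake parameters of $\fc$. These parameters, at almost all places, determine $\fc$ \cite[II, Theorem 4.4]{JS}.

\item[(C)] If $\fc$ has regular infinitesimal character, then $\CA_\fc$ has a finite filtration whose successive quotients are the modules
\[
J(L,\pi):=\Ind_{R(\A)}^{G(\A)}\bigl(\pi\otimes\C[\mathfrak a_L^G]\bigr),
\]
one for each conjugacy class of pairs $(L,\pi)$ (\cite[Theorem 14]{F}; see also \cite{Gro}). Here $L$ is the Levi factor of a standard parabolic subgroup $R$, and $\pi$ is an irreducible essentially square-integrable automorphic representation of $L(\A)$ with cuspidal support $\fc$. The pair is chosen so that the real exponents of $\pi$ on the blocks of $L$ are non-increasing. The group $L(\A)$ acts on the polynomial ring $\C[\mathfrak a_L^G]$ by translation, through the Harish-Chandra map $L(\A)\to\mathfrak a_L^G$. Regularity ensures that the objects of Franke's groupoid have no automorphisms, so that his colimits are direct sums.

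\item[(D)] An essentially square-integrable automorphic representation of $\GL_r(\A)$ whose cuspidal support consists of Hecke characters is one-dimensional. Its cuspidal support is a segment $\{\xi,\xi\abs\cdot_\A,\dots,\xi\abs\cdot_\A^{r-1}\}$ \cite{MW}.
\end{enumerate}

From now on $\fc$ denotes the cuspidal support that corresponds to \eqref{Ieta}:
\[
\fc:=\bigl\{\abs\cdot_\A^{\frac{1-n}2},\ \abs\cdot_\A^{\frac{3-n}2},\ \dots,\ \abs\cdot_\A^{\frac{n-3}2}\bigr\}\cup\{\eta'\},\qquad\eta':=\eta^{-1}\abs\cdot_\A^{\frac{n-1}2}.
\]
It has the infinitesimal character of $F_\eta$, which is regular.

\begin{lem}\label{embed}
The $G(\A_\rf)$-module $\RH^{c_n}(\CA_\fc)$ embeds in a representation induced from a character of $R(\A_\rf)$, for some standard parabolic subgroup $R$.
\end{lem}

\begin{proof}
Let $(L,\pi)$ be as in (C). By (D), $\pi$ is a character, and the blocks of $L$ partition $\fc$ into segments. As $\eta$ is not a power of $\abs\cdot_\A$, one of the segments is $\{\eta'\}$. Let $r_1,\dots,r_t$ be the lengths of the others.

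We compute the cohomology of $J(L,\pi)$ by Shapiro's lemma and Kostant's theorem, as in \cite[Section III.3]{BW}. Let $\mathfrak l$ and $\mathfrak n_R$ be the complexified Lie algebras of $L(\rk_\infty)$ and of the unipotent radical of $R(\rk_\infty)$. The irreducible constituents of $\RH^*(\mathfrak n_R,F_\eta^\vee)$ have distinct infinitesimal characters. So only one of them contributes, namely the character $(\pi_\infty\delta_R^{1/2})^{-1}$, where $\delta_R$ is the modulus character. If it occurs in degree $l$, then
\begin{equation}\label{delorme}
\RH^q(J(L,\pi))=\Ind_{R(\A_\rf)}^{G(\A_\rf)}\Bigl(\pi_\rf\otimes\RH^{q-l}\bigl(\mathfrak l,\tK\cap L(\rk_\infty);\C[\mathfrak a_L^G]\bigr)\Bigr).
\end{equation}
By Kostant's theorem $l$ is a number of inversions. It counts the triples $(\iota,\xi,\xi')\in\CE_\rk\times\fc\times\fc$ such that $\xi$ lies in an earlier block than $\xi'$ and has a larger exponent at $\iota$.

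By \eqref{CM}, the exponent of $\eta'$ is the smallest one in $\fc$ at $\tau_v$ and the largest one at $\bar\tau_v$. So each of the $n-1$ pairs containing $\eta'$ is counted exactly once for each $v\mid\infty$. The other segments are disjoint and are arranged in decreasing order. So two powers of $\abs\cdot_\A$ in different blocks are counted at every $\iota$. Hence
\[
l=c_n+2d\sum_{i<j}r_ir_j.
\]

It follows that no successive quotient has cohomology in degree less than $c_n$, and that only the one with $t=1$ has cohomology in degree $c_n$. For this quotient, \eqref{delorme} in degree $c_n$ is $\Ind_{R(\A_\rf)}^{G(\A_\rf)}\pi_\rf$, because translation invariant polynomials are constant. The long exact sequences of the filtration embed $\RH^{c_n}(\CA_\fc)$ in this representation.
\end{proof}

\subsection{Multiplicity one}

\begin{prp}\label{multone}
The space $\Hom_{G(\A_\rf)}(\CS,\RH^{c_n}(\CA))$ has dimension at most one.
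\end{prp}

\begin{proof}
Let $T$ belong to this space and let $\Phi\in\CS$. For almost all $v$, the character $\eta_v$ is unramified and $\Phi$ has $\mathbf 1_{\CO_v^n}$ as a tensor factor. The $G(\CO_v)$-invariant Schwartz functions on $\rk_v^n$ are spanned by the central translates of $\mathbf 1_{\CO_v^n}$. Thus a spherical Hecke operator at $v$ acts on $\mathbf 1_{\CO_v^n}$ as some element $y\in\C[\rk_v^\times]$ does, and it multiplies $T(\Phi)$ by $\eta_v^{-1}(y)$. This is also its eigenvalue on the spherical vector of $I_{\eta,v}$, because that vector is the image of $\mathbf 1_{\CO_v^n}$ under the $G(\rk_v)$-homomorphism $\Phi_v\mapsto\RL(ns,\eta_v)^{-1}f_{\Phi_v,s}|_{s=0}$. By (B), $T$ takes values in $\RH^{c_n}(\CA_\fc)$.

By Lemma \ref{embed} and Frobenius reciprocity, $T$ is now determined by a linear form on $\CS=\CS(\A_\rf)^{\otimes n}$ that transforms by a fixed character under the diagonal torus $(\A_\rf^\times)^n$. It remains to note that, for any character $\xi$ of $\A_\rf^\times$, the space of $\xi$-coinvariants of $\CS(\A_\rf)$ has dimension at most one. Indeed, the $\xi_v$-eigenspace of $\CO_v^\times$ in $\CS(\rk_v)$ is spanned by the $\rk_v^\times$-translates of a single function, namely $\mathbf 1_{\CO_v}$ if $\xi_v$ is unramified and $\xi_v\mathbf 1_{\CO_v^\times}$ otherwise.
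\end{proof}

\section{The Eisenstein cohomology}\label{sec:4}

\subsection{Deligne periods of Hecke characters}\label{sec:deligne}

An algebraic Hecke character $\xi$ is critical if $\RL(s,\xi_\infty)$ and $\RL(1-s,\xi_\infty^{-1})$ are both finite at $s=0$. Let $M(\xi)$ be the restriction to $\Q$ of its motive, with coefficients in its rationality field $\Q(\xi)$. Deligne \cite{D} defines periods $\rc^\pm(M(\xi))\in(\Q(\xi)\otimes_\Q\C)^\times$ up to $\Q(\xi)^\times$. The numbers $\rc^+(\xi)\in\C^\times$ are chosen so that $\{\rc^+({}^\sigma\xi)\}_{\sigma:\Q(\xi)\to\C}$ represents $\rc^+(M(\xi))$. Two such choices differ by an equivariant factor.

\begin{thm}[Kufner \cite{Ku}]\label{kufner}
The numbers $\RL(0,\xi)/\rc(\xi)$, indexed by the critical algebraic Hecke characters $\xi$ of $\rk$, are equivariant.
\end{thm}

\begin{lem}\label{twist}
For each integer $j$ with $1-n\leq j\leq0$, the numbers
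\[
\bigl(\ri^d\varepsilon(\eta)\bigr)^{-j}\cdot\frac{\RL(j,\eta)}{\rc(\eta)}
\]
are equivariant.
\end{lem}

\begin{proof}
This is the calculation of \cite[Section 8]{D}. By \eqref{CM}, the character $\eta\abs\cdot_\A^j$ is critical. Its motive is $M(j)$, where $M:=M(\eta)$. By \cite[(5.1.8)]{D}, we have $\rc^+(M(j))=(2\pi\ri)^{jd}\rc^\pm(M)$ with $\pm=(-1)^j$.

The Betti realization of $M$ has a $\Q(\eta)$-basis $\{x_\iota\}_{\iota\in\CE_\rk}$ in which the real Frobenius exchanges $x_\iota$ and $x_{\bar\iota}$. The period $\rc^\pm(M)$ is the determinant of the images of the $d$ vectors $x_{\bar\iota_v}\pm x_{\iota_v}$ in $(M_{\mathrm{dR}}/\mathrm{Fil}^0)\otimes\C$, taken in a rational basis. At an embedding $\sigma$ of $\Q(\eta)$, the vector $x_\iota$ has Hodge type $(-{}^\sigma\eta_\iota,-{}^\sigma\eta_{\bar\iota})$, so its image vanishes when ${}^\sigma\eta_\iota\leq0$. Thus one term of each vector survives, and the $\sigma$-component of $\rc^-(M)/\rc^+(M)$ is $\varepsilon({}^\sigma\eta)$.

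Also, $\RL(j,\eta_\infty)/\RL(0,\eta_\infty)$ is $(2\pi)^{-jd}$ times a nonzero rational number that is the same for all ${}^\sigma\eta$. Hence $\rc(\eta\abs\cdot_\A^j)$ equals $(\ri^d\varepsilon(\eta))^j\rc(\eta)$ up to an equivariant factor. Now apply Theorem \ref{kufner} to $\eta\abs\cdot_\A^j$.
\end{proof}

\subsection{$\Aut(\C)$-action on the constant terms}

\begin{lem}\label{lambda}
The numbers $\lambda_\eta^\pm(\omega)$ depend only on the class of $\omega$ in $\RH^{c_n}(\CX,F_\eta^\vee)$, and the linear forms
\[
\Lambda_\eta^+:=\delta_\infty(\eta)^{n-1}\lambda_\eta^+,\qquad
\Lambda_\eta^-:=\bigl(\delta_\infty(\eta)\cdot\ri^d\varepsilon(\eta)\abs{\delta_\rk}^{\frac12}\bigr)^{n-1}\lambda_\eta^-
\]
are equivariant.
\end{lem}

\begin{proof}
Let $U=U^\pm$. It is a vector group, and $\fu:=U(\rk)\otimes_\Q\C$ is the complexified Lie algebra of $U(\rk_\infty)$. For small $K_\rf$ put $\Gamma:=U(\rk)\cap K_\rf$. Pulling back to the compact torus $\Gamma\bs U(\rk_\infty)$ gives a map
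\begin{equation}\label{res}
\RH^{c_n}(\CX/K_\rf,F_\eta^\vee)\to\RH^{c_n}(\Gamma,F_\eta^\vee)\cong\RH^{c_n}(\fu,F_\eta^\vee).
\end{equation}
The first arrow commutes with $\Aut(\C)$. The second is van Est's isomorphism \cite{vE}. It regards a Lie algebra cocycle $\omega_0$ as the polynomial differential form $u\mapsto u\cdot\omega_0$ on $U(\rk_\infty)$, and integrates this form over affine simplices with vertices in $\Gamma$. In rational coordinates, monomial forms have rational integrals over such simplices. So this isomorphism also commutes with $\Aut(\C)$.

On the complex \eqref{derham}, the map \eqref{res} restricts a cocycle to $\wedge^{c_n}\fu$ and averages it over $U(\rk)\bs U(\A)$. The chain $\mathbf e^\pm\otimes\ell\in\wedge^{c_n}\fu\otimes F_\eta$ is a cycle, since $\fu$ is abelian and each factor of $\mathbf e^\pm$ kills $\ell$. Thus $\lambda_\eta^\pm$ is \eqref{res} followed by evaluation on this cycle, which proves the first assertion.

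The vectors $\ell$ are equivariant, and $\sigma(e_{i,j}^\iota)=e_{i,j}^{\sigma\circ\iota}$. The ordered list $(\sigma\circ\tau_v)_v$ is a permutation of the corresponding list for ${}^\sigma\eta$. Let $s_+$ be the sign of this permutation, and define $s_-$ in the same way from $(\sigma\circ\bar\tau_v)_v$. Reordering the factors of $\mathbf e^\pm$ and the rows in \eqref{epsdelta} gives
\[
\sigma\circ\lambda_\eta^\pm=s_\pm^{n-1}\cdot\lambda_{{}^\sigma\eta}^\pm\circ\sigma,\qquad
\sigma(\delta_\infty(\eta))=s_+\cdot\delta_\infty({}^\sigma\eta).
\]
This settles $\Lambda_\eta^+$. Next, let $D(\eta)$ be the determinant of the matrix obtained by applying first the $\tau_v$ and then the $\bar\tau_v$ to a fixed integral basis of $\rk$. Then $\sigma(D(\eta))=s_+s_-D({}^\sigma\eta)$. Since $D(\eta)^2=\delta_\rk=(-1)^d\abs{\delta_\rk}$, and exchanging $\tau_v$ with $\bar\tau_v$ exchanges two rows, we have $D(\eta)=\pm\ri^d\varepsilon(\eta)\abs{\delta_\rk}^{1/2}$ with a sign independent of $\eta$. This settles $\Lambda_\eta^-$.
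\end{proof}

\subsection{Proof of Theorem \ref{thm:Eis}}

Put $T_\eta:=\rc(\eta)^{-1}\delta_\infty(\eta)^{1-n}\Eis_\eta$. By Proposition \ref{constant},
\begin{equation}\label{values}
\Lambda_\eta^+(T_\eta(\Phi_\eta))=\frac{\RL(0,\eta)}{\rc(\eta)},\qquad
\Lambda_\eta^-(T_\eta(\Phi_\eta))=\bigl(\ri^d\varepsilon(\eta)\bigr)^{n-1}\frac{\RL(1-n,\eta)}{\rc(\eta)},
\end{equation}
and one of these numbers is nonzero. In particular $T_\eta\neq0$.

Let $\sigma\in\Aut(\C)$. By (A), both $T_\eta$ and $T':=\sigma^{-1}\circ T_{{}^\sigma\eta}\circ\sigma$ belong to the space in Proposition \ref{multone}. So $T'$ is a scalar multiple of $T_\eta$. The numbers \eqref{values} are equivariant by Lemma \ref{twist}, and so are $\Phi_\eta$ and $\Lambda_\eta^\pm$. Therefore
\[
\Lambda_\eta^\pm(T'(\Phi_\eta))=\sigma^{-1}\bigl(\Lambda_{{}^\sigma\eta}^\pm(T_{{}^\sigma\eta}(\Phi_{{}^\sigma\eta}))\bigr)=\Lambda_\eta^\pm(T_\eta(\Phi_\eta))
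\]
for both signs. Hence the scalar is $1$. \qed

\begin{rmk}
When $\eta_\iota+\eta_{\bar\iota}\neq1$, we have $\RL(0,{}^\sigma\eta)\neq0$ for all $\sigma$. The argument with $\Lambda_\eta^+$ alone then shows that $\RL(0,\eta)^{-1}\delta_\infty(\eta)^{1-n}\Eis_\eta$ is equivariant, without Section \ref{sec:deligne}. This includes the range of \cite[Theorem 1.3]{JLLS}.
\end{rmk}

\section{Cohomological tamely isobaric representations}

This section defines ${}^\sigma\Pi$ and $\Omega(\Pi)$, with the conventions of \cite{JLLS}.

\subsection{Whittaker models and $\Aut(\C)$-twists}

\begin{dfn}\label{tame}
An isobaric sum $\Sigma=\Sigma_1\boxplus\dots\boxplus\Sigma_r$ of cuspidal representations is tamely isobaric if, for $i\neq j$, the representation $\Sigma_i$ is isomorphic neither to $\Sigma_j$ nor to $\Sigma_j\otimes\abs\det_\A$.
\end{dfn}

Let $\psi$ be the character of $\rk\bs\A$ with $\psi_v(x)=e^{2\pi\ri(x+\bar x)}$ for $v\mid\infty$. Whittaker functions on $G\times G$ are taken with respect to $(u,u')\mapsto\psi(\sum_i(u_{i,i+1}-u'_{i,i+1}))$. We give $N(\rk)\bs N(\A)$ and each $N(\CO_v)$ volume $1$, which fixes the Haar measure on $N(\rk_\infty)$. For $\sigma\in\Aut(\C)$, define $t_\sigma\in\widehat\Z^\times$ by $\sigma(\psi_\rf(x))=\psi_\rf(t_\sigma x)$. Then $\sigma$ acts on Whittaker functions on $G(\A_\rf)\times G(\A_\rf)$ by
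\begin{equation}\label{sigmaW}
(\sigma W)(g,g'):=\sigma\bigl(W(\mathbf t_\sigma^{-1}g,\mathbf t_\sigma^{-1}g')\bigr),\qquad\mathbf t_\sigma:=\mathrm{diag}(t_\sigma^{n-1},\dots,t_\sigma,1).
\end{equation}

Let $\Pi$ be as in Theorem \ref{main}. Order the $\Sigma_i$ by non-increasing real exponents, and let $\mathrm I(\Sigma)$ be the representation induced from their tensor product. We recall three facts from \cite[Section 4]{JLS26}.
\begin{itemize}
\item The component of $\mathrm I(\Sigma)$ at $v$ is the standard module with Langlands quotient $\Sigma_v$.
\item Eisenstein series realize $\mathrm I(\Sigma)$ in the space of automorphic forms. The Whittaker integral identifies $\mathrm I(\Sigma)\,\widehat\otimes\,\Sigma'$ with its Whittaker model $\CW_\infty(\Pi)\otimes\CW_\rf(\Pi)$.
\item There is a unique ${}^\sigma\Pi$ of the same kind with $\CW_\rf({}^\sigma\Pi)=\sigma(\CW_\rf(\Pi))$. Its coefficient system is $F_{{}^\sigma\mu}\otimes F_{{}^\sigma\nu}$.
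\end{itemize}
It follows that $\omega_{{}^\sigma\Pi}={}^\sigma\omega_\Pi$, and that ${}^\sigma\chi\in\mathrm B({}^\sigma\mu,{}^\sigma\nu)$ whenever $\chi\in\mathrm B(\mu,\nu)$.

\subsection{Archimedean period relations}

The space $\CW_\infty(\Pi)$ is the Whittaker model $\CW_{\mu,\nu}$ of the unique irreducible generic representation with the infinitesimal character of $F_\mu\otimes F_\nu$. The cohomology
\[
\CH_{\mu,\nu}:=\RH^{2b_n}(\g\times\g,\tK\times\tK;\CW_{\mu,\nu}\otimes F_\mu^\vee\otimes F_\nu^\vee)
\]
is the tensor product of two lines, each in the bottom degree $b_n$. By \cite[Proposition 1.1]{JLS25} there is a unique homomorphism
\[
\jmath_{\mu,\nu}:\CW_{0,0}\to\CW_{\mu,\nu}\otimes F_\mu^\vee\otimes F_\nu^\vee
\]
that preserves values at the identity after pairing with the highest weight vector of $F_\mu\otimes F_\nu$. It induces an isomorphism $\CH_{0,0}\cong\CH_{\mu,\nu}$.

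Fix a Haar measure on $\PGL_n(\rk_\infty)$ and an orientation of $G(\rk_\infty)/\tK$. They determine an invariant volume form on this space. For $\chi\in\mathrm B(\mu,\nu)$ and $\eta=\omega_\Pi\chi^n$, put
\[
\RZ_\infty^\circ(s,W,\varphi):=\frac{\RL(ns,\eta_\infty)}{\RL(s,\Pi_\infty\times\chi_\infty)}\int_{N(\rk_\infty)\bs\PGL_n(\rk_\infty)}W(g,g)\varphi_s(e_ng)\chi_\infty(\det g)\abs{\det g}^s\od g.
\]
This is holomorphic at $s=0$, where it gives a nonzero invariant linear form $\RZ_\infty^\circ$ on $\CW_{\mu,\nu}\otimes I_{\eta,\infty}\otimes(\chi_\infty\circ\det)$ \cite[Section 1.4]{JLS25}. Let $\phi$ belong to the invariant space \eqref{balanced}. Given $\kappa\in\CH_{\mu,\nu}$, restrict it to the diagonal, take the cup product with $\kappa_\eta$, and apply $\RZ_\infty^\circ\otimes\phi$. The result is a multiple of the volume form. The coefficient is the archimedean modular symbol $\CP_{\mu,\nu,\chi}(\kappa)$.

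This construction involves only archimedean data. For any choice $\tau=\{\tau_v\}$ of one embedding above each $v\mid\infty$, it applies to $\mu=\nu=0$ and $\chi_\infty=\prod_v\tau_v$, for which $\eta_v=\eta_v^\circ$. We denote the resulting linear form on $\CH_{0,0}$ by $\CP_\tau$.

\begin{thm}[Jin, Liu and Sun \cite{JLS25}]\label{arch}
One can choose $\phi=\otimes_{\iota\in\CE_\rk}\phi_\iota$, with $\phi_\iota$ defined over $\Q$ and depending only on $(\mu^\iota,\nu^\iota,\chi_\iota)$, so that
\[
\ri^m\cdot\CP_{\mu,\nu,\chi}\circ\jmath_{\mu,\nu}=\CP_\tau\neq0,
\]
where $\tau$ is given by \eqref{CM}.
\end{thm}

This is \cite[Proposition 1.4 and Theorem 1.6, Case $(\pm)$]{JLS25}, multiplied over $v\mid\infty$. The first identity in \eqref{ell} is the normalization that characterizes the translation map in \cite[Proposition 1.2]{JLS25}. The sign $\varepsilon'_{\xi,\chi}$ in that paper is a product of two signs, each depending on the data at one embedding, and we have absorbed them into the $\phi_\iota$. We fix this choice of $\phi$, which is visibly equivariant.

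Define $\varepsilon(\tau)$ by the formula in \eqref{epsdelta}.

\begin{lem}\label{conj}
The linear form $\varepsilon(\tau)^{\frac{n(n-1)}2}\CP_\tau$ is independent of $\tau$.
\end{lem}

\begin{proof}
Let $\tau'$ be obtained from $\tau$ by conjugating one embedding $\tau_v$. Let $\theta$ be the involution of $G(\rk_\infty)$ given by entrywise complex conjugation at $v$. It preserves $N(\rk_\infty)$, $\tK$, $\psi_\infty$, the Haar measures and the L-factors. It carries the objects of Section \ref{sec:cocycle} and the functional $\phi$ for $\tau$ to those for $\tau'$, because they are given by the same formulas in the coordinates $\tau_v$ and $\tau'_v$.

The two factors of $\CW_{0,0}$ are the Whittaker models, for $\psi$ and $\psi^{-1}$, of the unique irreducible generic representation with trivial infinitesimal character. So $\theta$ preserves both. Left translation by $\mathrm{diag}(1,-1,1,\dots)$ identifies the two models and commutes with $\theta$. Hence $\theta$ acts by the same sign on their cohomology lines, and it acts trivially on $\CH_{0,0}$.

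By transport of structure, $\CP_{\tau'}$ therefore differs from $\CP_\tau$ only by the effect of $\theta$ on the orientation. The tangent space at $v$ is the space of traceless Hermitian matrices, on which complex conjugation has determinant $(-1)^{\frac{n(n-1)}2}$. Since $\varepsilon(\tau')=-\varepsilon(\tau)$, the lemma follows.
\end{proof}

\subsection{Whittaker periods}\label{sec:periods}

By Theorem \ref{arch} and Lemma \ref{conj}, there is a unique $\kappa_{0,0}\in\CH_{0,0}$ with $\CP_\tau(\kappa_{0,0})=\varepsilon(\tau)^{\frac{n(n-1)}2}$ for all $\tau$. Put $\kappa_{\mu,\nu}:=\jmath_{\mu,\nu}(\kappa_{0,0})$. These are the generators of \cite[Section 7.4]{JLLS}, up to a sign that depends only on $n$ and $\rk$ and has no effect on Theorem \ref{main}. Theorem \ref{arch} now reads
\begin{equation}\label{Pinf}
\delta_\infty(\eta)^{1-n}\cdot\CP_{\mu,\nu,\chi}(\kappa_{\mu,\nu})=\Omega_\infty(\Pi,\chi)^{-1}.
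\end{equation}

For $W\in\CW_\rf(\Pi)$, the inverse of the Whittaker integral turns $\kappa_{\mu,\nu}\otimes W$ into a class
\[
\imath_\Pi(W)\in\RH^{b_n}(\CX,F_\mu^\vee)\otimes\RH_\rc^{b_n}(\CX,F_\nu^\vee).
\]
Here we use that $\Sigma'$ is cuspidal and that rapidly decreasing forms compute compactly supported cohomology \cite[Section 5]{Bo}. The Whittaker periods are, by definition, numbers $\Omega(\Pi)\in\C^\times$ such that the maps $\Omega(\Pi)^{-1}\imath_\Pi$ are equivariant. They exist by \cite[Theorem 3.19]{Clo} and \cite[Theorem 4.13]{JLS26}; see also \cite{Ma,RS,LLS}. Any such choice may be used in Theorem \ref{main}.

\section{Modular symbols and special values of L-functions}

Let $\Pi$ and $\chi$ be as in Theorem \ref{main}, and let $\eta=\omega_\Pi\chi^n$. The arguments of this section are the usual ones; compare \cite{Ma,RS,LLS,JLLS}.

\subsection{Non-archimedean period relations}\label{sec:finite}

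Choose $y\in\A_\rf^\times$ so that $x\mapsto\psi_\rf(yx)$ has the same conductor as $\chi$. The Gauss sum
\[
\CG(\chi):=\int_{\widehat\CO^\times}\chi_\rf(yx)^{-1}\psi_\rf(yx)\od^\times x
\]
is nonzero, and the substitution $x\mapsto t_\sigma^{-1}x$ gives
\begin{equation}\label{gauss}
\sigma(\CG(\chi))={}^\sigma\chi(t_\sigma)\cdot\CG({}^\sigma\chi).
\end{equation}

For $v\nmid\infty$, give $G(\CO_v)$ and $\PGL_n(\CO_v)$ volume $1$, and put
\[
\RZ_v(s,W_v,\Phi_v):=\int_{N(\rk_v)\bs G(\rk_v)}W_v(g,g)\Phi_v(e_ng)\chi_v(\det g)\abs{\det g}_v^s\od g.
\]
Let $q_v$ be the order of the residue field. Since $W_v$ runs over the Whittaker model of a standard module, these integrals span $\RL(s,\Pi_v\times\chi_v)\cdot\C[q_v^s,q_v^{-s}]$ \cite[Sections 2 and 9]{JPSS}. For normalized unramified data the integral equals the L-factor \cite[I, Section 2]{JS}. Thus
\[
\RZ_\rf^\circ(s,W,\Phi):=\prod_{v\nmid\infty}\frac{\RZ_v(s,W_v,\Phi_v)}{\RL(s,\Pi_v\times\chi_v)}
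\]
is entire. At $s=0$ it defines a nonzero linear form $\RZ_\rf^\circ$ on $\CW_\rf(\Pi)\otimes\CS$.

\begin{lem}\label{finite}
The linear forms $\CG(\chi)^{\frac{n(n-1)}2}\RZ_\rf^\circ$ are equivariant.
\end{lem}

\begin{proof}
On the set $\abs{\det g}_v=q_v^{-j}$, the integrand of $\RZ_v$ has compact support modulo $N(\rk_v)$, and it vanishes if $j$ is sufficiently negative. So $\RZ_v$ is a Laurent series in $q_v^{-s}$ whose coefficients are finite rational combinations of values of $W_v\Phi_v\chi_v$. Apply $\sigma$ to the coefficients and substitute $g\mapsto\mathbf t_\sigma^{-1}g$. By \eqref{sigmaW}, the result is ${}^\sigma\chi_v(t_\sigma)^{-\frac{n(n-1)}2}$ times the series attached to $(\sigma W_v,\sigma\Phi_v,{}^\sigma\chi_v)$.

The L-factor is the unique generator of the fractional ideal of these series that has the form $Q(q_v^{-s})^{-1}$, with $Q$ a polynomial and $Q(0)=1$. Hence $\sigma$ carries it to $\RL(s,{}^\sigma\Pi_v\times{}^\sigma\chi_v)$. Now divide by the L-factors, set $q_v^{-s}=1$, multiply over $v$, and use \eqref{gauss}.
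\end{proof}

\subsection{The modular symbol}

The automorphic form $\chi\circ\det$ defines a class $[\chi]\in\RH^0(\CX,F_\chi^\vee)$. As a section of the sheaf it is $g\mapsto\chi_\rf(\det g_\rf)$, so it is equivariant. Our orientation and our measure on $\PGL_n(\A_\rf)$ define
\[
\int_\CX:\RH_\rc^{2b_n+c_n}(\CX,\C)\to\C.
\]
At each level $K_\rf$ this is a rational multiple of evaluation on the fundamental class, so it commutes with $\Aut(\C)$.

\begin{prp}\label{symbol}
The function $\RL(s,\Pi\times\chi)$ is holomorphic at $s=0$. For $W\in\CW_\rf(\Pi)$ and $\Phi\in\CS$,
\[
\int_\CX\phi\bigl(\imath_\Pi(W)\cup\Eis_\eta(\Phi)\cup[\chi]\bigr)=\RL(0,\Pi\times\chi)\cdot\CP_{\mu,\nu,\chi}(\kappa_{\mu,\nu})\cdot\RZ_\rf^\circ(W,\Phi).
\]
Here the two tensor factors of $\imath_\Pi(W)$ are also multiplied by the cup product.
\end{prp}

\begin{proof}
Let $W_\infty\in\CW_{\mu,\nu}$, let $\varphi\in I_{\eta,\infty}$ be $K$-finite, and let $f$ be the automorphic form with Whittaker function $W_\infty\otimes W$. Unfold the Eisenstein series and insert the Fourier expansion in the cuspidal variable, as in \cite[I, Section 4]{JS}. This gives
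\begin{multline}\label{unfold}
\int_{\PGL_n(\rk)\bs\PGL_n(\A)}f(g,g)\,\RE(g,s;\varphi,\Phi)\,\chi(\det g)\abs{\det g}_\A^s\od g\\
=\RL(s,\Pi\times\chi)\cdot\RZ_\infty^\circ(s,W_\infty,\varphi)\cdot\RZ_\rf^\circ(s,W,\Phi),
\end{multline}
first for $\mathrm{Re}(s)$ large and then by continuation. The left side is holomorphic at $0$ by Lemma \ref{hol} and the rapid decay of cusp forms. The last two factors can be made nonzero at $0$, which proves the first assertion.

By \cite[Section 5]{Bo}, the cohomological pairing is the integral of the wedge product of the corresponding differential forms. The coefficient of this product with respect to the volume form is a finite linear combination of integrands of \eqref{unfold} at $s=0$. By definition, the same linear combination of the numbers $\RZ_\infty^\circ(W_\infty,\varphi)$ is $\CP_{\mu,\nu,\chi}(\kappa_{\mu,\nu})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

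Divide the identity of Proposition \ref{symbol} by $\Omega(\Pi)\rc(\eta)\delta_\infty(\eta)^{n-1}$ and use \eqref{Pinf}. We obtain
\[
\int_\CX\phi\left(\frac{\imath_\Pi(W)}{\Omega(\Pi)}\cup\frac{\Eis_\eta(\Phi)}{\rc(\eta)\,\delta_\infty(\eta)^{n-1}}\cup[\chi]\right)
=\CL(\Pi,\chi)\cdot\CG(\chi)^{\frac{n(n-1)}2}\RZ_\rf^\circ(W,\Phi).
\]
The left side is an equivariant linear form in $W\otimes\Phi$, by the definition of $\Omega(\Pi)$, Theorem \ref{thm:Eis}, and the equivariance of $[\chi]$, $\phi$ and $\int_\CX$. On the right side, $\CG(\chi)^{\frac{n(n-1)}2}\RZ_\rf^\circ$ is nonzero, and it is equivariant by Lemma \ref{finite}. Hence $\sigma(\CL(\Pi,\chi))=\CL({}^\sigma\Pi,{}^\sigma\chi)$ for all $\sigma\in\Aut(\C)$. Letting $\sigma$ run over $\Aut(\C/\Q(\Pi,\chi))$ shows that $\CL(\Pi,\chi)\in\Q(\Pi,\chi)$. \qed

\end{document}
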